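# Sharp and stable projective rigidity for preduals of JBW\*-triples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neal and Russo proved that an isometric copy of the predual of a JBW\*-triple $B$ inside another such predual is contractively complemented, provided $B$ has no Hilbertian summand. We remove this restriction by finding the optimal projection constant for every $B$. We then prove a dimension-free version for almost isometric copies. It covers all injective von Neumann algebras, with no complete boundedness assumption, and we determine exactly which type I triples satisfy it.

## 1. Results

All spaces are complex unless stated otherwise. A linear map $T$ is an *$\varepsilon$-embedding* if $(1-\varepsilon)\|f\|\le\|Tf\|\le\|f\|$ for all $f$.

**Previous results.** Isometric copies are contractively complemented within the class of $L^1$-spaces (Douglas [Dou]), of trace classes (Arazy–Friedman [AF]), and of von Neumann algebra preduals (Kirchberg [Ki]). Ng and Ozawa [NO] proved the completely isometric analogue for ternary rings of operators (TROs). Neal and Russo [NR] proved that every isometry $B_*\to A_*$ between preduals of JBW\*-triples has contractively complemented range if $B$ has no summand $L^\infty(\Omega,H)$ with $H$ a Hilbert space of dimension at least two. Their projection annihilates such summands when they are present.

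For almost isometric copies, Dor [Dor] obtained almost contractive projections in $L^1$, and Arazy [Ar] treated copies of $\ell^1$ in von Neumann preduals. Ozawa [Oz] proved the analogue of Dor's theorem for almost *completely* isometric embeddings of preduals of injective von Neumann algebras into von Neumann preduals. In the triple setting, Peralta and Pfitzner [PP] treated copies of $\ell^1_n$, with a tolerance depending on $n$.

**Two invariants.** By [Ho, HN], every JBW\*-triple decomposes as
$$B=B_c\oplus\bigoplus_j L^\infty(\Omega_j,C_j),\tag{1}$$
where $B_c$ is continuous and the $C_j$ are Cartan factors. It is of *type I* if $B_c=0$. Put
$$h(B)=\sup\big(\{1\}\cup\{\dim C_j:\operatorname{rank}C_j=1\}\big),$$
$$\kappa(B)=\sup\Big(\{1\}\cup\Big\{\frac{\dim C_j}{(\operatorname{rank}C_j)^2}:\operatorname{rank}C_j<\infty\Big\}\Big).$$
The factors of rank one are the Hilbert spaces, and $h(B)\le\kappa(B)$. With normalized measure on the unit sphere of $\mathbb C^n$, let
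$$\lambda_n=n\int|\xi_1|\,d\xi=\frac{\sqrt\pi}{2}\,\frac{n!}{\Gamma(n+\frac12)}.$$
This is the classical projection constant of $\ell^2_n$ [Ru]. The sequence starts $1,\frac43,\dots$ and increases to $\infty$.

**Theorem A.** Let $B\neq0$ be any JBW\*-triple.

1. If $h(B)<\infty$, the range of every isometry of $B_*$ into the predual of a JBW\*-triple is complemented by a projection of norm at most $\lambda_{h(B)}$. For each such $B$ this constant is optimal.
2. If $h(B)=\infty$, some such isometry has uncomplemented range.

The case $h(B)=1$ is the Neal–Russo theorem. Our main result is the following.

**Theorem B.**

1. For every $\kappa<\infty$ and $\delta>0$ there is $\varepsilon>0$ with this property. Let $A,B$ be JBW\*-triples such that $\kappa(B)\le\kappa$ and $B_c$ is zero or an injective von Neumann algebra. Then the range of every $\varepsilon$-embedding $B_*\to A_*$ is complemented by a projection of norm at most $\lambda_{h(B)}+\delta$.
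2. If $B$ is any JBW\*-triple with $\kappa(B)=\infty$, then for every $\varepsilon>0$ some $\varepsilon$-embedding of $B_*$ into the predual of a JBW\*-triple has uncomplemented range.

**Corollary.** For each $\delta>0$ there is a universal $\varepsilon>0$ such that every $\varepsilon$-embedding of the predual of an injective von Neumann algebra into the predual of a JBW\*-triple has $(1+\delta)$-complemented range.

For type I triples, Theorem B shows that Theorem A(1) is stable exactly when $\kappa(B)<\infty$. An infinite-dimensional spin factor, for example, satisfies the Neal–Russo theorem, yet its predual has uncomplemented copies of arbitrarily small distortion. We make no stability claim for other continuous parts $B_c$.

## 2. Preliminaries

Write $D(a,b)x=\{a,b,x\}$ and $D(a)=D(a,a)$. The Peirce spaces and projections of a tripotent $e\in A$ are $A_j(e)$ and $P_j(e)$. The support tripotent of $f\in A_*$ is $s(f)$. Write $x\ge e$ if $\|x\|\le1$ and $x-e\perp e$. We use the Peirce rules, the spectral theorem, and the following standard facts.

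**(P1)** For $\|x\|\le1$, we have $f(x)=\|f\|$ if and only if $x\ge s(f)$. Every tripotent is an orthogonal sum of support tripotents. Orthogonal elements satisfy $\|x+y\|=\max(\|x\|,\|y\|)$ [FR1].

**(P2)** $s(f)\perp s(g)$ if and only if $\|f\pm g\|=\|f\|+\|g\|$ [FR2, Lemma 2.3].

**(P3)** The form $f\{x,y,s(f)\}$ is positive semidefinite. The Peirce spaces of $s(f)$ are mutually orthogonal for it, and its null space is $A_0(s(f))$ [BF, FR1].

**(P4)** Let $E$ be the 27-dimensional Cartan factor, which has rank 3. Every $A_*$ embeds isometrically into some $M_*\oplus_1L^1(\Omega,E_*)$, with $M$ a von Neumann algebra.

Indeed, by [HN] the continuous part is the sum of a weak\*-closed right ideal in a von Neumann algebra and the fixed space of an involutive antiautomorphism of another. These spaces and the nonexceptional Cartan factors are ranges of normal contractive projections on von Neumann algebras (see [ES] for spin factors). The 16-dimensional factor is a Peirce space of $E$.

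**(P5)** The dual of an ultraproduct $(A_{k*})_{\mathcal U}$ is a JBW\*-triple containing $(A_k)_{\mathcal U}$ as a weak\*-dense subtriple. The same holds for von Neumann algebras.

Indeed, $(A_{k*})_{\mathcal U}$ is a norming subspace of $((A_k)_{\mathcal U})^*$ invariant under the multiplication operators. Its annihilator is therefore a weak\*-closed ideal of the bidual.

We always write $Q=T^*$. If $T$ is an $\varepsilon$-embedding, then $Q$ maps the unit ball onto a set containing $(1-\varepsilon)$ times the unit ball. A left inverse $S$ of $T$ gives the projection $TS$, of norm at most $\|S\|$. We therefore construct left inverses.

**Lemma 1.** Let $T:B_*\to A_*$ be bounded. Suppose that every finite subset of $B_*$ lies arbitrarily close to a subspace $X$ for which $T|_X$ has a left inverse of norm at most $c$. Then $T$ has a left inverse of norm at most $c$.

*Proof.* These left inverses form a net $S_\alpha:A_*\to B_*\subset B^*$ with $S_\alpha Tf\to f$ for all $f$. Take a point-weak\* cluster point, and compose it with the contractive projection $B^*\to B_*$ of [BaT]. ∎

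## 3. Isometries

Let $T:B_*\to A_*$ be an isometry. For a tripotent $e=\sum s(f_i)$ of $B$, written as an orthogonal sum, put $\hat e=\sum s(Tf_i)$. This sum is orthogonal by (P2). The element $\hat e$ is the pullback of [NR].

**Lemma 2.** For $\|x\|\le1$, we have $x\ge\hat e$ if and only if $Qx\ge e$. Hence $\hat e$ is well defined, and $e\mapsto\hat e$ preserves orthogonal sums. Moreover $Q\hat e=e$, and
$$QA_0(\hat e)\subset B_0(e),\qquad QA_1(\hat e)\subset B_1(e),\qquad QA_2(\hat e)\subset\big(B_2(e)+B_1(e)\big)\cap B_0(e)^\perp.$$

*Proof.* By (P1), both order conditions say that $f_i(Qx)=\|f_i\|$ for all $i$.

By (P2), $T$ maps $B_0(e)_*$ into $A_0(\hat e)_*$. Thus $P_0(e)Q$ vanishes on $A_2(\hat e)+A_1(\hat e)$. Since $Q\hat e\ge e$, this gives $Q\hat e=e$. It follows that $T$ maps normal states of $B_2(e)$ to normal states of $A_2(\hat e)$, so $QA_1(\hat e)\subset B_1(e)$.

For a contraction $x\in A_0(\hat e)$ we have $e+Qx\ge e$, so $Qx\in B_0(e)$. Finally, for each tripotent $a\perp e$ we have $QA_2(\hat e)\subset QA_0(\hat a)\subset B_0(a)$. ∎

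We need the following form of the Neal–Russo theorem, including the identity (2). We give a short independent proof. The use of central tripotents in Step 1 comes from [NR].

**Proposition 3.** If $h(B)=1$, there is a normal isometric triple homomorphism $\phi:B\to A$ with $\phi(e)=\hat e$ for all tripotents $e$. It satisfies $Q\phi=\mathrm{id}$ and
$$QD(\phi b)=D(b)Q\qquad(b\in B).\tag{2}$$

*Proof.* **Step 1: $QD(\hat e)=D(e)Q$ for every tripotent $e$.** Call $e$ *regular* if this holds. Orthogonal sums of regular tripotents are regular. By Zorn's lemma it suffices to find a nonzero regular tripotent below each tripotent $u\ne0$. By Lemma 2, $e$ is regular if $B_1(e)\cap B_0(e)^\perp=0$.

Suppose first that $B_1(e)\perp B_0(e)$ for every $e\le u$. Then every projection of $B_2(u)$ is central. Also $B_2(u)+B_1(u)$ is a direct summand, with complete abelian tripotent $u$. By [Ho, Theorem 2.8] it is a sum of spaces $L^\infty(\Omega,H)$. Since $h(B)=1$, we get $B_1(u)=0$, so $u$ is regular.

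Otherwise there are tripotents $e_0\le u$ and $a_0\perp e_0$ with $B_1(e_0)\cap B_1(a_0)\ne0$. This is a weak\*-closed self-adjoint subtriple of the JBW\*-algebra $B_2(e_0+a_0)$, so it contains a self-adjoint tripotent $w\ne0$. The square of $w$ is $v=e+a$ for projections $e\le e_0$ and $a\le a_0$. We have $w\in B_1(e)\cap B_1(a)$, so $e\ne0$.

Let $z\in B_1(e)\cap B_0(e)^\perp$. Then $z\perp a$, so $z\in B_1(v)$. The hermitian operator
$$H=2D\big(\tfrac{v+w}2\big)-2D\big(\tfrac{v-w}2\big)=D(v,w)+D(w,v)$$
satisfies $H^2=1$ on $B_1(v)$. By the Peirce rules, $Hz=\{a,w,z\}+\{w,e,z\}\in B_0(e)$, so $Hz\perp z$. Hence
$$\|z\|=\|\exp(itH)z\|=\max\big(|\cos t|\,\|z\|,\ |\sin t|\,\|Hz\|\big).$$
Taking $t=\pi/2$ and $t=\pi/4$ gives $z=0$. So $e$ is regular.

**Step 2: a Schwarz inequality.** Fix $f\in B_*$ and let $e=s(f)$. Put $(a|b)=f\{a,b,e\}$ on $B$ and $(x|y)=Tf\{x,y,\hat e\}$ on $A$. We claim that $(Qy|Qy)\le(y|y)$.

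By Step 1 and (P3), we may treat the Peirce spaces separately. On $A_0(\hat e)$ the claim is trivial. On $A_2(\hat e)$ it is the Kadison–Schwarz inequality [RY] for the unital contraction $Q:A_2(\hat e)\to B_2(e)$.

Let $y\in A_1(\hat e)$. For a tripotent $c\in B$ put $d=D(\hat c)\hat e$, so that $Qd=D(c)e$. By Step 1, $Q$ intertwines
$$[D(\hat c),D(\hat e)]=D(d,\hat e)-D(\hat e,d)$$
with $D(Qd,e)-D(e,Qd)$. Apply this to $y$, take Peirce-2 components, and evaluate $f$. With $d'=P_1(\hat e)d$ we obtain
$$(y|d')=(Qy|Qd').$$
This extends to all $d'$ in the span of these elements. In particular $(d'|d')=(Qd'|Qd')$ on that span, and so
$$|(Qy|Qd')|^2\le(y|y)(Qd'|Qd').$$
The elements $Qd'$ are dense in $B_1(e)$. Indeed, their closure contains $P_1(e)D(c)e$ for every $c\in B$, and $P_1(e)D(e+b)e=b/2$ for $b\in B_1(e)$. The claim follows.

**Step 3: linearity.** Let $V$ be the weak\*-closed span of all $\hat a$. By Step 1, each $\hat a$ is a null vector of the positive form $(x|y)-(Qx|Qy)$. This form is separately weak\*-continuous, so it vanishes on $V$.

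If $x\in V$ and $Qx=0$, then (P3) gives $x\perp s(Tf)$ for every $f$. Thus $x\perp V$, and $x=0$. So $Q|_V$ is injective.

A finite combination $\sum t_ie_i$ of orthogonal tripotents has the preimage $\sum t_i\hat e_i$, of the same norm. By density and weak\* compactness, $Q$ maps the ball of $V$ onto the ball of $B$. Hence $\phi=(Q|_V)^{-1}$ is a normal linear isometry. It preserves cubes and satisfies (2) on these combinations, and therefore on all of $B$. Polarization finishes the proof. ∎

**Proof of the upper bound in Theorem A.** By Lemma 1 and the density of simple functions, we may assume that $B=B'\oplus H_1\oplus\dots\oplus H_m$. Here $h(B')=1$ and the $H_j$ are Hilbert spaces of dimension $n_j\le h(B)$. Apply Proposition 3 to $T|_{B'_*}$ to obtain $\phi$.

Let $\tau$ be a Borel self-map of the sphere of $H_j$ with finite range. The map
$$b\mapsto n_j\int\langle b,\xi\rangle\,\widehat{\tau(\xi)}\,d\xi\qquad(b\in H_j)$$
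has norm at most $\lambda_{n_j}$. Let $\tau\to\mathrm{id}$ uniformly, and take a point-weak\* cluster point $R_j$. Since $Q\hat\xi=\xi$, we have $QR_jb=b$.

By Lemma 2, the ranges of $\phi,R_1,\dots,R_m$ are mutually orthogonal. Their sum is thus a normal right inverse of $Q$ of norm at most $\lambda_{h(B)}$. ∎

## 4. Lower bounds

Suppose that $C$ occurs in (1) and that $G:C_*\to L^1(\mathbb P,F_*)$ is an $\varepsilon$-embedding, with $F$ a finite-dimensional triple. Applying $G$ pointwise on that summand, and the identity on the others, gives an $\varepsilon$-embedding $T$ of $B_*$. This can be done on several summands simultaneously. By restriction and integration, a left inverse of $T$ gives a left inverse of $G$ with no larger norm.

We may further restrict and compress to a finite-dimensional contractively complemented subfactor $C'$. A left inverse $S:L^1(\mathbb P,F_*)\to C'_*$ has the form $Sx=\mathbb E\,S_\omega x(\omega)$ with $\|S_\omega\|\le\|S\|$. Therefore
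$$\dim C'=\mathbb E\operatorname{tr}(G_\omega S_\omega)\le\|S\|\,\dim F\;\mathbb E\big\|G_\omega|_{C'_*}\big\|.\tag{3}$$

**Completion of Theorem A.** On each Hilbert factor use the isometry $G\xi=\sum\xi_ig_i/\mathbb E|g_1|$, where the $g_i$ are independent standard complex Gaussians. Here $F=\mathbb C$. For an $n$-dimensional subspace, (3) gives
$$\|S\|\ge n\,\mathbb E|g_1|\big/\mathbb E\|(g_1,\dots,g_n)\|_2=\lambda_n.$$
This proves both optimality and part (2). ∎

**Proof of Theorem B(2).** We use Johnson–Lindenstrauss dimension reduction. A factor of finite rank $r$ and dimension greater than $4r^2$ is of one of two kinds, with $n$ possibly infinite.

* It is the space of $n\times r$ matrices. Its predual has the trace norm.
* It is the $n$-dimensional spin factor, and $r=2$. The predual norm of $x+iy$ is the operator norm of the real $n\times2$ matrix $[x\ y]$.

Fix a large integer $L$ and put $K=Lr$. Let $F$ be the factor of the same kind with $n$ replaced by $K$. Let $G_\omega$ be multiplication by a real $K\times n$ matrix with independent $N(0,1/K)$ entries, defined first on finitely supported elements.

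The real and imaginary parts of the columns of $f$ span a real space of dimension at most $2r$. The ratio $\|G_\omega f\|/\|f\|$ lies between the extreme singular values of $G_\omega$ on that space. For a standard Gaussian $K\times d$ matrix, the expected extreme singular values lie in $[\sqrt K-\sqrt d,\sqrt K+\sqrt d]$ (Gordon; see [DS, Theorem II.13]). Hence
$$(1-\sqrt{2/L})\|f\|\le\mathbb E\|G_\omega f\|\le(1+\sqrt{2/L})\|f\|.$$
After division by $1+\sqrt{2/L}$, this is an $\varepsilon$-embedding for some $L$ depending only on $\varepsilon$.

For finite $n$, (3) gives $\|S\|\ge(n/K)/(1+\sqrt{n/K})$. If $\kappa(B)=\infty$, the ratios $n/K=n/(Lr)$ are unbounded over finite-dimensional subfactors. So $T$ has no bounded left inverse. ∎

## 5. Stability for one factor

By (P4), we assume from now on that $A_*=M_*\oplus_1L^1(\Omega,E_*)$.

**Lemma 4.** For each $\eta>0$ there is $\varepsilon>0$ with this property. If $C$ is a finite-dimensional factor of rank at least 4, the second component of any $\varepsilon$-embedding $C_*\to A_*$ has norm at most $\eta$.

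*Proof.* Each extreme point of the ball of $C_*$ lies in $C_2(u)_*$ for a tripotent $u$ of rank 4. There are only three possibilities for $C_2(u)$, so we may assume that $C$ is a fixed factor of rank 4.

A sequence of counterexamples with $\varepsilon\to0$ gives, in the ultraproduct, an isometry $T:C_*\to M'_*\oplus_1L^1(\Omega',E_*)$ with nonzero second component. The dual of $L^1(\Omega',E_*)$ is a space of continuous $E$-valued functions. There is no nonzero triple homomorphism $C\to E$, because $C$ is simple of rank 4. So the map $\phi$ of Proposition 3 takes values in $M'$. Since $s(Tf)=\phi(s(f))$, the range of $T$ lies in $M'_*$, a contradiction. ∎

**Proposition 5.** For all $\kappa$ and $\delta>0$ there is $\varepsilon>0$ with this property. If $C$ is a finite-dimensional factor with $\kappa(C)\le\kappa$, every $\varepsilon$-embedding $C_*\to A_*$ has a left inverse of norm at most $\lambda_{h(C)}+\delta$.

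*Proof.* Suppose that $T_k:C_{k*}\to A_{k*}$ are counterexamples with $\varepsilon_k\to0$. Limits are taken along a free ultrafilter $\mathcal U$. The map $T=(T_k)_{\mathcal U}$ is an isometry. It suffices to find $R_k:C_k\to A_k$ with
$$\|R_k\|\le\lambda_{h(C_k)}+\delta/2,\qquad\|Q_kR_k-\mathrm{id}\|\to0.\tag{4}$$
The preadjoints of $R_k(Q_kR_k)^{-1}$ then give a contradiction.

If the ranks are bounded, so are the dimensions, and we may assume that $C_k=C$. Theorem A gives a right inverse $R$ of $Q$ of norm at most $\lambda_{h(C)}$. By local duality of ultraproducts [He, Theorem 7.3], $R(C)$ maps almost isometrically into $(A_k)_{\mathcal U}$ with its pairing with $T(C_*)$ unchanged. This gives (4).

So assume that $r=\operatorname{rank}C_k\to\infty$. By Lemma 4 we may discard the second component of $T_k$ and take $A_k=M_k$. We may also assume that all $C_k$ are of the same one of the following kinds.

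* $C_k=M_{r\times n}$ with $r\le n\le\kappa r$. Put $W_k=M_{r\times n}\oplus M_{n\times r}$ and $\pi b=(b,b^t)$.
* $C_k=\{b\in M_{n\times n}:b^t=\pm b\}$, with a fixed sign. Put $W_k=M_{n\times n}$ and $\pi b=b$.

Let $\mathcal C,\mathcal W,\mathcal M$ be the ultraproducts of $C_k,W_k,M_k$. Let $\mathbf B\supset\mathcal C$ and $\mathbf M\supset\mathcal M$ be as in (P5). Then $Q:\mathbf M\to\mathbf B$ maps the ball of $\mathcal M$ onto the ball of $\mathcal C$.

Below, "bounded" means bounded in terms of $\kappa$. We repeatedly use that an identity valid in $\mathcal C$ for all sequences of parameters holds at level $k$ with an error tending to zero uniformly in the parameters.

Call a tripotent of $C_k$ *small* if its rank is at most $r/3$. Binary expansion of singular values writes each contraction $b\in C_k$ as
$$b=\sum_{s\ge1}2^{-s}\sum_{i=1}^4e_{s,i},\qquad e_{s,i}\text{ small}.\tag{5}$$

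**Step 1: an associative extension.** Up to an automorphism, a small tripotent is $e_{11}\otimes J$ inside a $3\times3$ block submatrix. Here $J$ is an identity matrix, or the standard symplectic matrix in the antisymmetric case. The tripotents $e_i=e_{ii}\otimes J$ are orthogonal. For $i=2,3$ we have $e_1=\{w_i,e_i,w_i\}$, where $w_i=(e_{1i}+e_{i1})\otimes J$.

A triple homomorphism from $\mathcal C$ into a triple of rank at most two kills one of the three resulting elements $e_i$, and hence kills $e_1$. By (5) it is zero. Now $L^\infty(\Omega,H)$ has a separating family of homomorphisms into Hilbert spaces, obtained by localizing at characters. Since $\mathcal C$ is weak\*-dense, $h(\mathbf B)=1$. Let $\phi:\mathbf B\to\mathbf M$ be given by Proposition 3.

*Every contraction in $W_k$ is a sum of boundedly many products $\pi(a)\pi(b)^*\pi(c)$ of contractions.* In the rectangular case, split into pieces of rank at most $r/2$. In suitable bases a piece is $e_{11}\otimes x$. Take
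$$a=e_{12}\otimes x,\qquad b=e_{22}\otimes1,\qquad c=e_{21}\otimes1.$$
Then $ab^*c=e_{11}\otimes x$ and $cb^*a=0$. The two orders of the product give the two summands of $W_k$.

In the other cases, split into pieces supported on principal submatrices of size at most $n/3$. Then $e_{11}\otimes x=ab^*c$, where
$$a=e_{12}\otimes x\pm e_{21}\otimes x^t,\qquad b=(e_{32}\pm e_{23})\otimes1,\qquad c=(e_{31}\pm e_{13})\otimes1.$$

*There is a TRO homomorphism $\theta:\mathcal W\to\mathbf M$ with $\theta\pi=\phi|_{\mathcal C}$.* We use the theorem of Bunce and Timoney [BuT]: a JC\*-triple with no homomorphism onto a Hilbert space of dimension $>2$ or a spin factor of dimension $>4$ is universally reversible. This means that its homomorphic images in C\*-algebras are closed under all expressions
$$x_1x_2^*x_3\cdots x_{2m+1}+x_{2m+1}\cdots x_3x_2^*x_1.$$
We have shown that this applies to $\mathcal C$.

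Let $\rho=(\pi,\phi,\phi):\mathcal C\to\mathcal W\oplus\mathbf M\oplus\mathbf M^{\rm op}$, and let $Z$ be the TRO generated by $\rho(\mathcal C)$. On $\mathcal W$ use the map $(x,y)\mapsto(y^t,x^t)$ or $x\mapsto\pm x^t$, and exchange the other two coordinates. This defines an antiautomorphism $\Psi$ of $Z$ fixing $\rho(\mathcal C)$. By reversibility, $z+\Psi z\in\rho(\mathcal C)$ for all $z\in Z$.

The kernel $I$ of the surjection $Z\to\mathcal W$ is $\Psi$-invariant and meets $\rho(\mathcal C)$ trivially. So $\Psi=-\mathrm{id}$ on $I$, and therefore $xy^*z=zy^*x$ on $I$. If $I\ne0$, this commutative ideal has a homomorphism onto $\mathbb C$. It extends to $Z$ and is nonzero on $\rho(\mathcal C)$, which is impossible. Hence $I=0$, and the second coordinate defines $\theta$.

As usual, $\theta$ induces \*-homomorphisms on the left and right algebras of $\mathcal W$, by $xy^*\mapsto\theta(x)\theta(y)^*$ and $x^*y\mapsto\theta(x)^*\theta(y)$. We denote them by $\theta$ too. Since $n\le\kappa r$ in the rectangular case, contractions in the left and right algebras of $W_k$ are sums of boundedly many such products of contractions. So the left and right algebras of $\mathcal W$ are the ultraproducts of those of $W_k$.

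Let $p,q\in\mathbf M$ be the images of their units. Then $\phi(\mathbf B)\subset p\mathbf Mq$. Since $s(Tf)=\phi(s(f))$, we have
$$Qx=Q(pxq)\qquad(x\in\mathbf M).\tag{6}$$

**Step 2: returning to $M_k$.** Say that $x\in\mathcal M$ *lifts* $z\in p\mathbf Mq$ if $x-z\in(1-p)\mathbf M(1-q)$. Use the analogous definition for $p\mathbf Mp$ and $q\mathbf Mq$. Lifts respect sums, adjoints and compatible products.

We construct uniformly bounded, possibly nonlinear, maps $\sigma_k$ from the ball of $C_k$ to $M_k$ such that $(\sigma_kb_k)$ lifts $\phi((b_k))$ for every sequence $(b_k)$.

For each small $e\in C_k$, choose tripotents $a_1,\dots,a_m\perp e$, with $m$ depending only on $\kappa$, such that
$$\pi(e)\pi(e)^*+\sum_i\pi(a_i)\pi(a_i)^*\ge1,\qquad\pi(e)^*\pi(e)+\sum_i\pi(a_i)^*\pi(a_i)\ge1.$$
To do this, cover the complementary rectangle by squares in the rectangular case. One tripotent suffices in the symmetric case, and two in the antisymmetric case.

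Let $d_k(e)$ be the infimum, over contractions $x,y_1,\dots,y_m\in M_k$, of
$$\|Q_kx-e\|+\sum_i\big(\|Q_ky_i-a_i\|+\|y_i^*x\|+\|xy_i^*\|\big).$$
We show that $d_k(e_k)\to0$ for every sequence of small tripotents. Write $e,a_i$ for the corresponding elements of $\mathcal C$.

Applying $\theta$ to the inequalities above shows the following. If $x\ge\phi(e)$ and $y_i\ge\phi(a_i)$, then
$$\|p(x-\phi e)\|^2\le\sum_i\|y_i^*x\|^2,\qquad\|(x-\phi e)q\|^2\le\sum_i\|xy_i^*\|^2.\tag{7}$$
Here we used $\phi(e)^*(x-\phi e)=0$, $\phi(a_i)^*\phi(e)=0$ and $\phi(a_i)\phi(a_i)^*\le y_iy_i^*$, together with their right-hand versions.

Choose contractions $x_0,y_i^\pm\in\mathcal M$ with $Qx_0=e$ and $Qy_i^\pm=a_i\pm e$. Put $y_i=(y_i^++y_i^-)/2$. Then $Qy_i=a_i$, and $y_i\perp\phi(e)$ by Lemma 2. Define
$$x_N=\Big(1+N\sum y_iy_i^*\Big)^{-1}x_0\Big(1+N\sum y_i^*y_i\Big)^{-1}.$$
The two resolvents fix the left and right supports of $\phi(e)$ respectively, so $x_N\ge\phi(e)$. Also $\|y_i^*x_N\|$ and $\|x_Ny_i^*\|$ are at most $N^{-1/2}$. By (6) and (7), $Qx_N\to e$ as $N\to\infty$. Thus $d_k(e_k)\to0$.

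Let $\sigma_k(e)$ be the element $x$ of a choice within $1/k$ of the infimum. By Lemma 2 and (7), $(\sigma_ke_k)$ lifts $\phi((e_k))$. Extend $\sigma_k$ to the ball of $C_k$ using (5).

The bounded decompositions of Step 1 now give uniformly bounded maps on the balls of $W_k$ and of its left and right algebras, which lift $\theta$ in the same sense. We denote all these maps by $\sigma$. Composing with Borel maps onto finite $1/k$-nets makes them Borel and does not change the lifts.

**Step 3: a linear contraction of almost full trace.** The averaging here is inspired by [GH]. Write $W_k=\bigoplus_sW^s$ and $\pi=(\pi_s)$. Here $W^s=M_{c_s\times d_s}$ with $\max(c_s,d_s)=n$.

Take independent uniformly distributed coisometries $u_s\in M_{c_s\times n}$ and isometries $v_s\in M_{n\times d_s}$. Put $w_s=u_sv_s\in W^s$. If $c_s=n$, regard $u_s$ as an element of the left algebra and $v_s$ as an element of $W^s$. Otherwise regard $u_s$ as an element of $W^s$ and $v_s$ as an element of the right algebra. With $\chi(t)=\max(1,t)^{-1/2}$, set
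$$X_s=\chi\Big(\sum_t\sigma(u_t)\sigma(u_t)^*\Big)\sigma(u_s),\qquad Y_s=\sigma(v_s)\,\chi\Big(\sum_t\sigma(v_t)^*\sigma(v_t)\Big).$$
Then $\sum X_sX_s^*\le1$ and $\sum Y_s^*Y_s\le1$. Along any sequence of values of the random matrices, the two normalizing factors lift $p$ and $q$. So $X_sY_s$ lifts $\theta(w_s)$, and by (6),
$$\|Q_k(X_sY_s-\sigma w_s)\|\to0\quad\text{uniformly}.\tag{8}$$

With $\langle a,b\rangle=\operatorname{Tr}(ab^*)$, define the linear map
$$R_k^0b=n\sum_s\mathbb E\big[\langle\pi_sb,w_s\rangle X_sY_s\big].$$
By independence, $R_k^0b=\sum_{s,i,j,l}(\pi_sb)_{ij}X_{s,il}Y_{s,lj}$, where
$$X_{s,il}=\sqrt n\,\mathbb E\big[\overline{(u_s)_{il}}X_s\big],\qquad Y_{s,lj}=\sqrt n\,\mathbb E\big[\overline{(v_s)_{lj}}Y_s\big].$$
The entries of $\sqrt n\,u_s$ are orthonormal, as are those of $\sqrt n\,v_s$. Bessel's inequality gives $\sum X_{s,il}X_{s,il}^*\le1$ and $\sum Y_{s,lj}^*Y_{s,lj}\le1$. Thus $R_k^0b$ is the product of a contractive row, the scalar matrix $\bigoplus_s\pi_sb\otimes1_n$, and a contractive column. Hence $\|R_k^0\|\le1$.

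Let $\pi_s^\dagger$ be the Hilbert space adjoint of $\pi_s$. The trace norm satisfies $n\|\pi_s^\dagger w_s\|_1\le3\dim C_k$. So (8) gives
$$\operatorname{tr}(Q_kR_k^0)=n\sum_s\mathbb E\langle Q_k\sigma w_s,\pi_s^\dagger w_s\rangle+o(\dim C_k).$$

In the rectangular case, $w_1$ and $w_2^t$ have the same law. Also $Q_k(\sigma(w,0)+\sigma(0,w^t))=w+o(1)$ uniformly. So the main term is $n\,\mathbb E\langle w_1,w_1\rangle=nr$, up to $o(\dim C_k)$.

In the other cases, $w$ and $\pm w^t$ are both Haar unitaries, and they have the same image $(w\pm w^t)/2$ under $\pi^\dagger$. Also $\frac12Q_k(\sigma w+\sigma(\pm w^t))=\pi^\dagger w+o(1)$ uniformly. So the main term is $n\,\mathbb E\langle\pi^\dagger w,\pi^\dagger w\rangle=\dim C_k$, up to $o(\dim C_k)$. In all cases,
$$\operatorname{tr}(Q_kR_k^0)/\dim C_k\to1.\tag{9}$$

**Step 4: from trace to norm.** Let $G_k$ be the compact group of maps $b\mapsto ubv$ in the rectangular case, and $b\mapsto ubu^t$ otherwise, with $u,v$ unitary. It acts irreducibly on $C_k$. We claim that every $g\in G_k$ has the form
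$$g=\exp i\Big(t_0+\sum_jt_jD(a_j)\Big),\qquad\|a_j\|\le1,\tag{10}$$
with boundedly many bounded real coefficients. Recall that $2D(a)b=aa^*b+ba^*a$.

In the rectangular case, $g=\exp(iH)$ with $Hb=xb+by$ and $0\le x,y\le2\pi$. The matrix $y$ is a sum of at most $\lceil\kappa\rceil$ bounded terms $a^*a$. Subtract the corresponding operators $2D(a)$ and a scalar. What remains is left multiplication by a bounded traceless hermitian matrix $x'$.

Order the eigenvalues of $x'$ so that their partial sums have modulus at most $\|x'\|$. Let $d\ge0$ be the diagonal matrix of these partial sums, plus $\|x'\|$. Then $x'=d-wdw^*$ for a cyclic shift $w$. With $a=[d^{1/2}\ 0]$, left multiplication by $x'$ equals $2D(a)-2D(wa)$.

In the other cases, $Hb=xb+bx^t$ with $0\le x\le2\pi$, and $a^*a=(aa^*)^t$ for $a\in C_k$. Split $x$ into four positive pieces of rank at most $n/3$. In a suitable basis a piece is $e_{11}\otimes d$ with $d$ diagonal. For $a_{ij}=(e_{ij}\pm e_{ji})\otimes d^{1/2}$,
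$$2e_{11}\otimes d=a_{12}a_{12}^*+a_{13}a_{13}^*-a_{23}a_{23}^*.$$
This proves (10).

Put $\tilde g=\exp i\big(t_0+\sum t_jD(\sigma a_j)\big)$, which is an isometry of $M_k$. By (2), (6) and Step 2,
$$\sup_{\|a\|\le1}\|Q_kD(\sigma a)-D(a)Q_k\|\to0.$$
For hermitian operators $H,H'$, Duhamel's formula gives $\|Q_ke^{iH'}-e^{iH}Q_k\|\le\|Q_kH'-HQ_k\|$. Hence $\sup_g\|Q_k\tilde g-gQ_k\|\to0$. Using a finite net again, we may take $g\mapsto\tilde g$ to be Borel.

The map $R_k=\int_{G_k}\tilde gR_k^0g^{-1}\,dg$ is a contraction. By Schur's lemma and (9),
$$Q_kR_k=\int_{G_k}gQ_kR_k^0g^{-1}\,dg+o(1)=\mathrm{id}+o(1)$$
in operator norm. This is (4). ∎

## 6. Sums of factors

**Proposition 6.** For all $\kappa$ and $\eta>0$ there is $\varepsilon>0$ with this property. Let $B=\bigoplus_{j\in J}C_j$ be a finite sum of finite-dimensional factors with $\kappa(B)\le\kappa$, and let $T:B_*\to A_*$ be an $\varepsilon$-embedding. Then there is a contraction $\Gamma=(\Gamma_j):A_*\to\ell^1(J,A_*)$ with
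$$\|\Gamma_jTf-Tf\|\le\eta\|f\|\qquad(j\in J,\ f\in C_{j*}).$$

*Proof.* Write $T=(t,t')$ according to $A_*=M_*\oplus_1L^1(\Omega,E_*)$. We construct $\Gamma$ on each summand separately. In this proof $o(1)$ refers to $\varepsilon\to0$ with $\kappa$ fixed, uniformly in all other data.

**The von Neumann summand.** There are $m=m(\kappa)$ and tripotents $u_{j,1},\dots,u_{j,m}\in C_j$ such that every $f$ in the ball of $C_{j*}$ can be written as
$$f=\sum_{i=1}^mc_if_i,\qquad 0\le c_i\le m,\quad f_i\in C_{j*},\quad\|f_i\|=1=f_i(u_{j,i}).\tag{11}$$
To see this, first split $f$ among boundedly many Peirce-2 spaces. Use covering square blocks for rectangular matrices, one space for symmetric or even antisymmetric matrices, and three principal submatrices for odd antisymmetric matrices. Only finitely many other factors are possible, and there we use a basis of tripotents. Then write each piece as a combination of four states, and absorb the phases into the tripotents.

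For $\omega\in M_*$ and $x\in M$, put $(\omega x)(a)=\omega(xa)$. Call subsets $X,Y$ of the ball of $M_*$ *$\alpha$-separated* if some $0\le p\le1$ satisfies $\|\omega p-\omega\|\le\alpha$ on $X$ and $\|\omega p\|\le\alpha$ on $Y$. This relation is symmetric.

Suppose that $X$ is $\alpha$-separated from $Y_l$ by $p_l$ for $l\le m$, where $0<\alpha\le1$. Put $p=(1+N\sum_l(1-p_l))^{-1}$. Then $\|\omega p-\omega\|\le Nm\alpha$ on $X$. On $Y_l$,
$$\|\omega p\|\le\alpha+\|(1-p_l)p\|\le\alpha+N^{-1/2}.$$
Taking $N=\alpha^{-2/3}$ shows that
$$X\text{ and }\textstyle\bigcup_lY_l\text{ are }(m+2)\alpha^{1/3}\text{-separated}.\tag{12}$$

Fix $F\subset J$. Let $X_i$ consist of all $tf$ with $f\in C_{j*}$, $j\in F$ and $\|f\|=1=f(u_{j,i})$. Define $Y_l$ in the same way with $j\notin F$. Choose contractions in $A$ whose images under $Q$ are
$$(1-\varepsilon)\Big(\sum_{j\in F}u_{j,i}\pm\sum_{j\notin F}u_{j,l}\Big),$$
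and let $y_\pm$ be their components in $M$.

For $\omega\in X_i$ we have $\operatorname{Re}\omega(y_\pm)\ge\|\omega\|-\varepsilon$. Write $\omega=\langle\,\cdot\,\xi,\zeta\rangle$ with $\|\xi\|^2=\|\zeta\|^2=\|\omega\|$. Then $\|y_\pm\xi-\zeta\|$ and $\|y_\pm^*\zeta-\xi\|$ are at most $\sqrt{2\varepsilon}$. The same holds on $Y_l$, with $-y_-$ in place of $y_-$. Therefore $X_i$ and $Y_l$ are $\sqrt{2\varepsilon}$-separated by $(2+y_+y_-^*+y_-y_+^*)/4$.

Apply (12) twice, and then (11). For each sign vector $z\in\{\pm1\}^J$, taking $F=\{j:z_j=1\}$ gives a self-adjoint contraction $x_z=2p-1$ with
$$\|(tf)x_z-z_j\,tf\|\le o(1)\|f\|\qquad(f\in C_{j*}).$$
Put $g_j=\mathbb E_z[z_jx_z]$. Then $\|(tf)g_j-tf\|\le o(1)\|f\|$ on $C_{j*}$, and $\sum g_j^2\le1$ by Bessel's inequality. The same argument in $M^{\rm op}$ gives elements $g_j'$ for multiplication on the other side.

Define $(\Gamma_j\omega)(a)=\omega(g_jag_j')$. The adjoint of $\Gamma$ is $(a_j)\mapsto\sum g_ja_jg_j'$, which is a contraction. The required estimate holds on this summand.

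**The exceptional summand.** By Lemma 4 we can take $\Gamma_j=0$ when $\operatorname{rank}C_j\ge4$. We discard these indices. The remaining factors have dimension at most $d=9\kappa$.

Let $f_j$ be independent random vectors, each uniformly distributed on an Auerbach basis of $C_{j*}$ and its negatives. Then $\|\tau_j\|\le d\,\mathbb E\|\tau_jf_j\|$ for every operator $\tau_j$ on $C_{j*}$. For a family $\tau$ of operators $\tau_j:C_{j*}\to E_*$, put
$$\Sigma(\tau)=\sum_j\|\tau_j\|,\qquad\Delta(\tau)=\mathbb E\Big(\sum_j\|\tau_jf_j\|-\Big\|\sum_j\tau_jf_j\Big\|\Big),\qquad\rho(\tau)=\min_\gamma\sum_j\|\gamma_j\tau_j-\tau_j\|.$$
The minimum is over contractions $\gamma:E_*\to\ell^1(J,E_*)$. The defect $\Delta$ is nonnegative and does not increase on passing to a subfamily. We claim that for each $\alpha>0$ there is $K=K(\alpha,d)$, independent of $J$, with
$$\rho(\tau)\le\alpha\Sigma(\tau)+K\Delta(\tau).\tag{13}$$

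First, $\Delta(\tau)=0$ implies $\rho(\tau)=0$. Let $Z_j$ be the set of support tripotents of the images under $\tau_j$ of the basis vectors. By (P2) these sets are mutually orthogonal, and hence so are the spaces $I_j=Z_j^{\perp\perp}$.

Peirce projections of $E$ are orthogonal for the inner product $\operatorname{tr}D(x,y)$. Each $I_j$ is a finite intersection of Peirce-0 spaces. Its orthogonal projection $\Pi_j$ is the limit of the powers of the average of their Peirce projections, so it is contractive. Since $I_j\supset E_2(e)$ for $e\in Z_j$, the preadjoint $\gamma_j$ of $\Pi_j$ fixes the range of $\tau_j$. By (P1), $(\gamma_j)$ is a contraction. So $\rho(\tau)=0$.

By continuity, homogeneity and compactness, (13) now holds for families with at most $N$ members, with $K$ depending also on $N$.

For a general family, order the $\|\tau_j\|$ decreasingly. Since $E_*$ is $\sqrt{27}$-isomorphic to a Hilbert space,
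$$\frac1d\sum_{j>N}\|\tau_j\|\le\Delta(\tau)+\mathbb E\Big\|\sum_{j>N}\tau_jf_j\Big\|\le\Delta(\tau)+\sqrt{27/N}\;\Sigma(\tau).$$
Choose $N$ with $d\sqrt{27/N}\le\alpha/2$. Use $\gamma_j=0$ for $j>N$, and the previous case with $\alpha/2$ for $j\le N$. This proves (13).

Write $t'_j=t'|_{C_{j*}}$ as an integrable field of operators $t'_{j,\omega}:C_{j*}\to E_*$. Given a probability vector $\mu$, put $\tau(\omega)=(\mu_jt'_{j,\omega})_j$. Then $\int\Sigma(\tau(\omega))\,d\omega\le d$. Triangle-inequality defects add over $\ell^1$-summands, so
$$\int\Delta(\tau(\omega))\,d\omega\le\mathbb E\Big(\sum\mu_j\|Tf_j\|-\Big\|T\sum\mu_jf_j\Big\|\Big)\le\varepsilon.$$
Choose $\gamma(\omega)$ measurably from a countable dense set, within $\alpha\Sigma(\tau(\omega))$ of the minimum. This gives a contraction $\Gamma$ with
$$\sum_j\mu_j\|\Gamma_jt_j'-t_j'\|\le2\alpha d+K\varepsilon.$$

Consider the vectors in $\mathbb R^J$ that dominate $(\|\Gamma_jt'_j-t'_j\|)_j$ for some contraction $\Gamma$. They form a convex set. Since $\mu$ was arbitrary, the separation theorem gives a single $\Gamma$ with $\|\Gamma_jt'_j-t'_j\|\le3\alpha d+K\varepsilon$ for every $j$. Choose $\alpha$ small, and then $\varepsilon$. ∎

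**Proof of Theorem B(1).** First let $B=\bigoplus C_j$ be finite-dimensional. For small $\varepsilon$, Proposition 5 gives left inverses $S_j$ of $T|_{C_{j*}}$ of norm at most $c=\lambda_{h(B)}+\delta/2$. Take $\Gamma$ from Proposition 6 and put $S=\sum S_j\Gamma_j$. Then $\|S\|\le c$. For $f\in C_{j*}$,
$$\sum_{i\ne j}\|\Gamma_iTf\|\le\|Tf\|-\|\Gamma_jTf\|\le\eta\|f\|.$$
Since $B_*$ is an $\ell^1$-sum, $\|ST-\mathrm{id}\|\le2c\eta$. So $(ST)^{-1}S$ is a left inverse of $T$ of norm at most $c/(1-2c\eta)$. As $h(B)\le\kappa$, this is at most $\lambda_{h(B)}+\delta$ for some $\eta$ depending only on $\kappa$ and $\delta$.

For general $B$ we use Lemma 1. It suffices to approximate finite subsets of $B_*$ by subspaces isometric to $F_*$, where $F$ is finite-dimensional, $h(F)\le h(B)$ and $\kappa(F)\le\max(\kappa,2)$.

On the type I summands, use simple functions. A Cartan factor of infinite rank consists of rectangular, symmetric or antisymmetric operators. Its predual is approximated by square corners of even size at least 4, and these have $h=1$ and $\kappa\le2$.

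For an injective von Neumann algebra $N$ with separable predual, $N_*$ is a rigid $\mathcal{OL}_1$ space (see [ER, NO, JRX]). This means that its finite subsets lie arbitrarily close to completely isometric copies of preduals of finite-dimensional von Neumann algebras. Such algebras have $h=\kappa=1$.

The nonseparable case reduces to this one. Cut down to a $\sigma$-finite corner supporting the given functionals, and fix a faithful normal state $\omega$ on it. Approximate the functionals by functionals $\omega x$. The modular orbits of these finitely many $x$ generate a subalgebra with separable predual. By Takesaki's theorem it is the range of an $\omega$-preserving normal conditional expectation. It is therefore injective, and its predual embeds isometrically in $N_*$ as a subspace containing the $\omega x$. ∎

The Corollary follows because $h(N)=\kappa(N)=1$ for every von Neumann algebra $N$.
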